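\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\nn}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Geom}{Geom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the phase transition]{A short proof of the phase transition\\ in random contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniformly random contingency table with $\lfloor n^\delta\rfloor$ rows and columns of sum $\lfloor BCn\rfloor$, and $n$ rows and columns of sum $\lfloor Cn\rfloor$. Dittmer, Lyu and Pak proved that the laws and the means of the entries of $X$ undergo a phase transition at $B_c=1+\sqrt{1+1/C}$. We give a short elementary proof, which also removes the truncations from their estimates of the means. A pigeonhole argument replaces Barvinok's lower bound on the number of tables, and one entropy inequality controls both the laws and the means. The same ideas show that for $B>B_c$ the corner entry is asymptotically geometric for every $0<\delta<1$, which disproves a conjecture of these authors.
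\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random contingency tables}
A \emph{contingency table} is a matrix of nonnegative integers with prescribed row and column sums, called its \emph{margins}. Write $\M(\bp,\bq)$ for the set of tables with row sums $\bp$ and column sums $\bq$. Fix $B,C>0$ and $0\le\delta<1$, and put
\[
m=\lfloor n^\delta\rfloor,\qquad a=\lfloor BCn\rfloor,\qquad b=\lfloor Cn\rfloor,\qquad
\br=(\underbrace{a,\dots,a}_{m},\underbrace{b,\dots,b}_{n}).
\]
Throughout, $X=(X_{ij})$ is a uniformly random element of $\M:=\M(\br,\br)$. It has four \emph{blocks}: the top left one with $m^2$ cells, two sides with $mn$ cells each, and the bottom right one with $n^2$ cells. Dittmer, Lyu and Pak~\cite{DLP} showed that the sides saturate when $B$ reaches
\[
B_c:=1+\sqrt{1+1/C},
\]
and that the excess mass then collects in the top left block.

\begin{corollary}[\cite{DLP}; see Theorem~\ref{t:mean}]
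Let $1/2<\delta<1$. If $B<B_c$, then $\E X_{11}$ has a finite positive limit. If $B>B_c$, then $\E X_{11}\sim C(B-B_c)\,n^{1-\delta}$.
\end{corollary}

We give a new proof of the full phase transition theorem, with its rates of convergence. Let $f(z)$ be the entropy of the geometric law with mean $z$. Making the margins more equal can only increase the number of tables. By pigeonhole, it follows that $\log|\M|\ge\sum f(z_{ij})-O(n\log n)$ for every real table $Z$ which has the same margins as $X$ and is constant on the blocks (Section~\ref{s:count}). We choose $Z$ by solving one equation in one unknown, and the phase transition is read off from this equation (Section~\ref{s:typical}). For this $Z$, subadditivity of entropy shows that the relative entropies of all entries $X_{ij}$ from the geometric laws with means $z_{ij}$ add up to $O(n\log n)$. It remains to divide by the number of cells in a block (Section~\ref{s:entropy}). We use no outside results except Stirling's formula and textbook facts about entropy.

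\subsection{Background}
The matrix $Z$ is the \emph{typical table} of Barvinok~\cite{B09,B10}, who related it to independent geometric variables and discovered its phase transition for $\delta=0$. The proof in~\cite{DLP} rests on his lower bound for the number of tables with arbitrary margins~\cite{B09}, which in turn uses random permanents, matrix scaling and the van der Waerden inequality. This bound allows one to transfer concentration estimates from a matrix with independent entries to $X$. The means then need a separate truncation argument.

Br\"and\'en, Leake and Pak~\cite{BLP} later improved Barvinok's bound using Lorentzian polynomials. Lyu and Mukherjee~\cite{LM} developed the transfer into a general theory. Their bound of order $n\log n$ on its logarithmic cost again comes from~\cite{B09,BLP}. They also have a direct probabilistic bound, but it has order $n^{3/2}\log^2n$, which is too large for the rates below. It also assumes a bounded typical table, which excludes $B>B_c$.

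Our ingredients have earlier sources. Monotonicity of the number of tables in the margins was derived from Kostka numbers by Barvinok~\cite[(2.4)]{B07}. The elementary proof of Lemma~\ref{l:balance} is essentially that of Wu~\cite[\S3]{Wu}, who used it together with the Canfield--McKay formula to study uniform margins, following the continuous case in~\cite{CDS}. The use of entropy and Pinsker's inequality to prove conditional limit theorems goes back to Csisz\'ar~\cite{Csi}. Lemma~\ref{l:typical} is \cite[Lemma~5.1]{DLP} with a shorter proof. What we add is the observation that monotonicity alone gives all the enumeration needed for the phase transition, and that one entropy estimate then gives the laws and the means together, on both sides of $B_c$.

\subsection{Notation}
Let $\nn=\{0,1,2,\dots\}$. Logarithms are natural, and $n$ is sufficiently large. Implied constants may depend on $B,C,\delta$, and on the exponents $\alpha,\eps$ where these occur. We write $\theta:=m/n$, so that $1/n\le\theta\le n^{\delta-1}$.

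For $z\ge0$, the law $\Geom(z)$ gives mass $z^k/(1+z)^{k+1}$ to $k\in\nn$, and has mean $z$. Put
\[
f(z):=(1+z)\log(1+z)-z\log z,\quad\text{so that}\quad f'(z)=\log\Bigl(1+\frac1z\Bigr),\quad f''(z)=-\frac1{z(1+z)}.
\]
As in~\cite{DLP}, we set $\dtv(P,Q)=\sum_k|P(k)-Q(k)|$, and a random variable may stand for its law. The Shannon entropy $H$ is subadditive. It is at most the logarithm of the size of the support, with equality for a uniform law. The relative entropy $D(P\,\|\,Q)=\sum_kP(k)\log\bigl(P(k)/Q(k)\bigr)$ is nonnegative and satisfies \emph{Pinsker's inequality}
\[
\dtv(P,Q)\le\sqrt{2D(P\,\|\,Q)}\,.
\]
See~\cite[Ch.~2 and Lemma~11.6.1]{CT}.

\section{Statement of results}

Permuting rows or columns with equal margins, or transposing, preserves the law of $X$. Every entry is therefore distributed as $X_{11}$, $X_{1,n+1}$ or $X_{n+1,n+1}$, according to its block. For $B\ne B_c$, define
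\[
v_*:=C\min(B,B_c),\qquad
u_*:=\begin{cases}\dfrac{B^2(1+C)}{(B_c-B)(B+B_c-2)}&\text{if }B<B_c,\\[3mm]
C(B-B_c)\,n^{1-\delta}&\text{if }B>B_c.\end{cases}
\]

\begin{theorem}\label{t:law}
The entries of $X$ are asymptotically geometric:
\begin{enumerate}
\item[(i)] \textup{[bottom right]} For $0\le\delta<1$ and all $B$,
\[
\dtv\bigl(X_{n+1,n+1},\Geom(C)\bigr)=O\bigl(n^{\delta-1}+n^{-1/2}\sqrt{\log n}\,\bigr).
\]
\item[(ii)] \textup{[sides]} For $0<\delta<1$ and $B\ne B_c$,
\[
\dtv\bigl(X_{1,n+1},\Geom(v_*)\bigr)=O\bigl(n^{\delta-1}+n^{-\delta/2}\sqrt{\log n}\,\bigr).
\]
\item[(iii)] \textup{[top left]} For $1/2<\delta<1$ and $B\ne B_c$,
\[
\dtv\bigl(X_{11},\Geom(u_*)\bigr)=O\bigl(n^{\delta-1}+n^{1/2-\delta}\sqrt{\log n}\,\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:mean}
The means of the entries of $X$ satisfy:
\begin{enumerate}
\item[(i)] \textup{[bottom right]} For $0\le\delta<1$ and all $B$,
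\[
\E X_{n+1,n+1}=C+O(n^{\delta-1}).
\]
\item[(ii)] \textup{[sides]} For $0<\delta<1$ and $B\ne B_c$,
\[
\E X_{1,n+1}=v_*+O\bigl(n^{\delta-1}+n^{-\delta/2}\sqrt{\log n}\,\bigr).
\]
\item[(iii)] \textup{[top left]} For $0<\delta<1$,
\begin{align*}
\E X_{11}&=u_*+O\bigl(n^{\delta-1}+n^{1/2-\delta}\sqrt{\log n}+n^{1-2\delta}\log n\bigr)&&\text{if }B<B_c,\\
n^{\delta-1}\,\E X_{11}&=C(B-B_c)+O\bigl(n^{\delta-1}+n^{-\delta/2}\sqrt{\log n}\,\bigr)&&\text{if }B>B_c.
\end{align*}
\end{enumerate}
\end{theorem}

These are the main results of~\cite{DLP}, Theorems~2.1 and~2.2 there, in a stronger form. Logarithms replace the factors $n^\eps$, no mean is truncated, and the supercritical means are determined for all $0<\delta<1$ rather than for $\delta>1/2$. Section~\ref{s:compare} recovers the original formulation. Three estimates in the arXiv version of \cite[Thm~2.2]{DLP} are printed without the term $n^{\delta-1}$, although it is present in their proofs. We show there that this term is absorbed when $\delta\le3/4$, and cannot be omitted when $\delta>3/4$.

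The next result is a supplement, and is not used to prove the two theorems above.

\begin{theorem}\label{t:thin}
For $B>B_c$ and every $0<\delta<1$,
\[
\dtv\bigl(X_{11},\Geom(u_*)\bigr)=O\bigl(n^{\delta-1}+n^{-\delta/2}\sqrt{\log n}\,\bigr).
\]
\end{theorem}

In particular, $X_{11}/u_*$ converges in law to a standard exponential variable. For $0<\delta<1/2$, Conjecture~3.2 of~\cite{DLP} predicts Gaussian fluctuations of order $\sqrt{u_*}$ around $u_*$, which would force $X_{11}/u_*\to1$ in probability. That conjecture is therefore false.

\section{Counting tables by balancing the margins}\label{s:count}

Let $\A$ be the set of vectors in $\nn^{m+n}$ whose first $m$ coordinates add up to $ma$ and whose last $n$ coordinates add up to $nb$.

\begin{lemma}\label{l:balance}
For all $\bp,\bq\in\A$ we have $|\M(\bp,\bq)|\le|\M|$.
\end{lemma}

\begin{proof}
Consider a product $\prod_j(1+x+\dots+x^{s_j})=\sum_{k\in\mathbb Z}c_kx^k$ of degree $d$. Its coefficients are symmetric about $d/2$, and they are nondecreasing for $k\le d/2$. The latter follows by induction on the number of factors. Indeed, after multiplication by $1+x+\dots+x^s$, the new coefficients satisfy $c'_k-c'_{k-1}=c_k-c_{k-s-1}$. This is nonnegative for $k\le(d+s)/2$, because $k$ is then closer to $d/2$ than $k-s-1$ is.

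If $\bp\ne\br$, there are indices $i,i'$, both at most $m$ or both greater than $m$, with $p_i>r_i=r_{i'}>p_{i'}$. Fix all rows of a table except $i$ and $i'$, and let $s_j\ge0$ be what remains of the $j$-th column sum. The number of ways to fill in the two rows is the coefficient $c_{p_i}$ above, where $d=p_i+p_{i'}$. Since $p_i-1\ge d/2$, we have $c_{p_i}\le c_{p_i-1}$. So moving one unit from $p_i$ to $p_{i'}$ does not decrease the number of tables. Finitely many such moves turn $\bp$ into $\br$, and the same argument applies to $\bq$.
\end{proof}

By a \emph{block table} we mean a real matrix $Z=(z_{ij})$ with entries $u\ge0$ in the top left block, $v\ge0$ in the two sides, and $w\ge0$ in the bottom right block, which has the same margins as $X$:
\begin{equation}\label{e:margins}
mu+nv=a,\qquad mv+nw=b.
\end{equation}

\begin{lemma}\label{l:count}
Every block table $Z$ satisfies $\ \log|\M|\ge\sum_{i,j}f(z_{ij})-O(n\log n)$.
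\end{lemma}

\begin{proof}
Let $L$ be the number of matrices over $\nn$ whose four block sums are
\[
\begin{pmatrix}\lfloor m^2u\rfloor&\lceil mnv\rceil\\ \lceil mnv\rceil&\lfloor n^2w\rfloor\end{pmatrix}.
\]
By~\eqref{e:margins}, the rows of this array add up to $ma$ and $nb$, and so do its columns. Hence both margin vectors of each such matrix lie in $\A$, and Lemma~\ref{l:balance} gives
\[
L\le|\A|^2\,|\M|\le(ma+nb+1)^{2(m+n)}\,|\M|=e^{O(n\log n)}\,|\M|.
\]
On the other hand, a block with $K$ cells has $\binom{K+s-1}{s}$ fillings with sum $s$. Stirling's formula gives $\log k!=x\log x-x+O(\log(x+2))$ for $x\ge0$ and $|k-x|\le2$. Thus
\begin{equation}\label{e:stirling}
\log\binom{K+s-1}{s}=Kf(z)+O(\log n)\qquad\text{if } z\ge 0,\ \ |s-Kz|\le1,\ \ K+s=O(n^2).
\end{equation}
Adding over the four blocks, we get $\log L=\sum_{i,j}f(z_{ij})+O(\log n)$.
\end{proof}

\section{Phase transition in the typical table}\label{s:typical}

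\begin{lemma}\label{l:typical}
There is a block table $Z$ with $u,v,w>0$ and
\begin{equation}\label{e:critical}
(1+1/u)(1+1/w)=(1+1/v)^2.
\end{equation}
It satisfies $v\le BC$ and $w=C+O(\theta)$. If $B\ne B_c$, then also $v=v_*+O(\theta)$, and
\[
u=u_*+O(\theta)\quad\text{for }B<B_c,\qquad\quad \theta u=C(B-B_c)+O(\theta)\quad\text{for }B>B_c.
\]
\end{lemma}

\begin{proof}
Let $v$ increase from $0$ to $\min(a/n,b/m)$, and define $u,w$ by~\eqref{e:margins}. The left side of~\eqref{e:critical} increases to $\infty$ and the right side decreases from $\infty$, so there is a solution. From~\eqref{e:margins} we get
\[
v\le BC,\qquad w=C+O(\theta),\qquad \theta u+v=BC+O(\theta).
\]
Since $1+1/C=\bigl(1+1/(B_cC)\bigr)^2$, equation~\eqref{e:critical} becomes
\begin{equation}\label{e:reduced}
1+\frac1u=\bigl(1+O(\theta)\bigr)\left(\frac{1+1/v}{1+1/(B_cC)}\right)^{2}.
\end{equation}

Let $B<B_c$. As $v\le BC$, the right side of~\eqref{e:reduced} exceeds a constant greater than $1$. Hence $u=O(1)$, and so $v=BC+O(\theta)$. Substituting this back, we find
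\[
\frac1u=\frac{\bigl(1+1/(BC)\bigr)^2}{1+1/C}-1+O(\theta)=\frac{1/C+2B-B^2}{B^2(1+C)}+O(\theta)=\frac1{u_*}+O(\theta).
\]

Let $B>B_c$. The left side of~\eqref{e:reduced} exceeds $1$, so $v\le B_cC+O(\theta)$. Hence $\theta u\ge C(B-B_c)-O(\theta)$, and so $1/u=O(\theta)$. Substituting this back, we find $v=B_cC+O(\theta)$, and then $\theta u=C(B-B_c)+O(\theta)$.
\end{proof}

From now on, $Z$ and $u,v,w$ are those of Lemma~\ref{l:typical}.

\section{Entropy in blocks and the proofs of Theorems~\ref{t:law} and~\ref{t:mean}}\label{s:entropy}

Let $\xi$ be a random variable in $\nn$ with finite mean $\mu$, let $z>0$, and abbreviate $D(\xi\,\|\,z):=D(\xi\,\|\,\Geom(z))$. The mass of $\Geom(z)$ at $k$ equals $\exp\bigl(-f(z)-f'(z)(k-z)\bigr)$. Therefore
\begin{equation}\label{e:D}
D(\xi\,\|\,z)=f(z)+f'(z)(\mu-z)-H(\xi).
\end{equation}

\begin{lemma}\label{l:key}
We have $\sum_{i,j}D(X_{ij}\,\|\,z_{ij})=O(n\log n)$. Consequently,
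\begin{equation}\label{e:three}
\begin{gathered}
D(X_{n+1,n+1}\,\|\,w)=O(n^{-1}\log n),\qquad D(X_{1,n+1}\,\|\,v)=O(n^{-\delta}\log n),\\
D(X_{11}\,\|\,u)=O(n^{1-2\delta}\log n).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{e:critical} says that $f'(u)+f'(w)=2f'(v)$. Thus $f'(z_{ij})=\lambda_i+\lambda_j$, where $\lambda_i=f'(u)/2$ for $i\le m$ and $\lambda_i=f'(w)/2$ for $i>m$. All margins of $X-Z$ vanish, so
\begin{equation}\label{e:cancel}
\sum_{i,j}f'(z_{ij})(X_{ij}-z_{ij})=0.
\end{equation}
By subadditivity, $\sum_{i,j} H(X_{ij})\ge H(X)=\log|\M|$. Summing~\eqref{e:D} and applying Lemma~\ref{l:count}, we get
\[
\sum_{i,j}D(X_{ij}\,\|\,z_{ij})=\sum_{i,j}f(z_{ij})-\sum_{i,j}H(X_{ij})\le\sum_{i,j}f(z_{ij})-\log|\M|\le O(n\log n).
\]
The terms on the left are nonnegative and are equal within each block. Dividing by $n^2$, $mn$ and $m^2$ gives~\eqref{e:three}.
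\end{proof}

Pinsker's inequality turns~\eqref{e:three} into bounds on total variation. The following calculation lets us bound the means as well, and change the parameter of a geometric law.

\begin{prop}\label{p:geom}
For $\xi,\mu,z$ as above and $D=D(\xi\,\|\,z)$, we have
\begin{enumerate}
\item[(a)] $|\mu-z|\le(1+z)\bigl(\sqrt{2D}+2D\bigr)$,
\item[(b)] $\dtv\bigl(\Geom(\mu),\Geom(z)\bigr)\le4\,|\mu-z|/z$.
\end{enumerate}
\end{prop}

\begin{proof}
Formula~\eqref{e:D} with $z=\mu$ shows that $H(\xi)\le f(\mu)$, with equality for geometric $\xi$. (For $\mu=0$ this is trivial.) By Taylor's formula,
\begin{equation}\label{e:Delta}
D\ \ge\ \Delta(\mu,z):=f(z)+f'(z)(\mu-z)-f(\mu)=\int_z^\mu\frac{\mu-x}{x(1+x)}\,dx,
\end{equation}
again with equality for geometric $\xi$. Put $y=(\mu-z)/(1+z)$. Then
\[
D\ge\int_z^\mu\frac{\mu-x}{(1+x)^2}\,dx=y-\log(1+y)=\int_0^y\frac{t\,dt}{1+t}\ge\frac{y^2}{2(1+|y|)}.
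\]
Hence $|y|\le\sqrt{2D}+2D$, which is~(a). Part~(b) is trivial for $\mu<z/2$, since $\dtv\le2$. For $\mu\ge z/2$ we have $x(1+x)\ge z^2/4$ in~\eqref{e:Delta}. So $\Delta(\mu,z)\le2(\mu-z)^2/z^2$, and Pinsker's inequality gives~(b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:law}}]
By~\eqref{e:three} and Pinsker's inequality, the distances of the three entries from $\Geom(w)$, $\Geom(v)$ and $\Geom(u)$ are bounded by the second error terms in (i), (ii) and~(iii). By Lemma~\ref{l:typical}, under the respective hypotheses the ratios $w/C$, $v/v_*$ and $u/u_*$ are $1+O(\theta)$. For the last ratio with $B>B_c$, we use here that $n^\delta/m=1+O(1/m)$, and that $1/m=O(\theta)$ when $\delta>1/2$. Proposition~\ref{p:geom}(b) and the triangle inequality complete the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:mean}}]
The number $v$ is bounded, and so is $u$ when $B<B_c$. Thus part~(ii) and the first line of~(iii) follow from~\eqref{e:three}, Proposition~\ref{p:geom}(a) and Lemma~\ref{l:typical}. Next, the sums of rows $1$ and $n+1$ give
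\begin{equation}\label{e:rows}
\theta\,\E X_{11}+\E X_{1,n+1}=a/n,\qquad \theta\,\E X_{1,n+1}+\E X_{n+1,n+1}=b/n.
\end{equation}
The first identity shows that $\E X_{1,n+1}\le BC$, and the second then gives~(i). The first identity and~(ii) give the second line of~(iii), because $n^{\delta-1}=\theta\,(1+O(1/m))$.
\end{proof}

\section{Truncated means and the original error terms}\label{s:compare}

Here we check that the formulation in~\cite{DLP} follows from ours. Fix $\alpha,\eps>0$. Theorem~2.1 of~\cite{DLP} is immediate from Theorem~\ref{t:law}. Part~(i) and the subcritical case of part~(ii) in \cite[Thm~2.2]{DLP} are immediate from Theorem~\ref{t:mean}. Some of these statements also allow $\delta=1$, where they hold because $\dtv\le2$ and $\E X_{n+1,n+1}\le C$. The bound
\[
n^{\delta-1}\,\E X_{11}=O(n^{\delta-1}+n^{-\delta+\eps})\qquad(B<B_c,\ \ 0<\delta<1)
\]
follows from Theorem~\ref{t:mean}(iii), since $\sqrt x\le1+x$.

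\subsection{Truncated means}
For $Y\sim\Geom(z)$ we have
\[
\bigl|\E[\xi\wedge n^\alpha]-z\bigr|\le n^\alpha\,\dtv(\xi,Y)+\E(Y-n^\alpha)^+ .
\]
When $z$ is bounded, the last term decays faster than every power of $n$. So~\eqref{e:three}, Pinsker's inequality and Lemma~\ref{l:typical} give, for $0<\delta<1$,
\begin{align}
\E[X_{1,n+1}\wedge n^\alpha]&=B_cC+O(n^{\delta-1}+n^{\alpha-\delta/2+\eps})&&\text{if }B>B_c,\label{e:tr1}\\
\E[X_{11}\wedge n^\alpha]&=u_*+O(n^{\delta-1}+n^{\alpha+1/2-\delta+\eps})&&\text{if }B<B_c.\label{e:tr2}
\end{align}
Combining~\eqref{e:tr1} with Theorem~\ref{t:mean}(ii) and~(iii), we obtain for $B>B_c$
\[
C(B-B_c)-n^{\delta-1}\,\E X_{11}-\E(X_{1,n+1}-n^\alpha)^+=O(n^{\delta-1}+n^{\alpha-\delta/2+\eps}).
\]

\subsection{The missing term}
The three remaining estimates of \cite[Thm~2.2]{DLP} concern $1/2<\delta<1$. They are printed as
\begin{align*}
\E X_{1,n+1}-B_cC&=O(n^{1/2-\delta+\eps})&&\text{if }B>B_c,\\
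n^{\delta-1}\,\E X_{11}-C(B-B_c)&=O(n^{1/2-\delta+\eps})&&\text{if }B>B_c,\\
\E[X_{11}\wedge n^\alpha]-u_*&=O(n^{\alpha+1/2-\delta+\eps})&&\text{if }B<B_c.
\end{align*}
The proof in~\cite{DLP} gives each of them with an additional term $O(n^{\delta-1})$. In that form they follow from Theorem~\ref{t:mean} and~\eqref{e:tr2}, since $-\delta/2\le1/2-\delta$. For $\delta\le3/4$ we have $\delta-1\le1/2-\delta$, so they hold as printed.

For $\delta>3/4$ and small $\alpha,\eps$, the printed bounds are $o(\theta)$, and all three fail. First let $B>B_c$. Since $w\le C$ and $\theta u\le BC$, equation~\eqref{e:critical} gives
\[
(1+1/v)^2\ge\bigl(1+\theta/(BC)\bigr)\bigl(1+1/(B_cC)\bigr)^2.
\]
Hence $v\le B_cC-\kappa\theta$ for a constant $\kappa>0$. By~\eqref{e:three} and Proposition~\ref{p:geom}(a), $\E X_{1,n+1}=v+o(\theta)$. Together with~\eqref{e:rows}, this yields
\[
\E X_{1,n+1}\le B_cC-\kappa\theta/2,\qquad n^{\delta-1}\,\E X_{11}\ge C(B-B_c)+\kappa\theta/3 .
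\]
For the third estimate take $B=1$. Then $u_*=C$, and all margins are equal, so $\E[X_{11}\wedge n^\alpha]\le b/(m+n)\le C/(1+\theta)$.

\section{Thin bezels and the proof of Theorem~\ref{t:thin}}

The restriction $\delta>1/2$ came from dividing the cost $n\log n$ of balancing all margins among $m^2$ cells. Once the sum of the top left block is known, only $2m$ margins have to be balanced. In this section we also use the chain rule for entropy and the fact that conditioning does not increase entropy.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:thin}}]
Let $T$ be the sum of the top left block of $X$, and put $\eta=\sqrt{(\log n)/m}$. By symmetry, $\bar Z:=\E[X\,|\,T]$ is a block table. Denote its values by $U=T/m^2$, $V$ and $W$.

We first show that $U$ is close to $u$. As $T$ takes $O(n^2)$ values,
\[
\log|\M|\le H(T)+\sum_{i,j}H(X_{ij}\,|\,T)\le O(\log n)+\E\sum_{i,j}f(\bar z_{ij}).
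\]
Identity~\eqref{e:cancel} also holds with $\bar Z$ in place of $X$. So Lemma~\ref{l:count} gives
\[
mn\,\E\Delta(V,v)\le\E\sum_{i,j}\Delta(\bar z_{ij},z_{ij})=\sum_{i,j}f(z_{ij})-\E\sum_{i,j}f(\bar z_{ij})\le O(n\log n).
\]
Since $V,v\le BC$, the integral in~\eqref{e:Delta} shows that $\E(V-v)^2=O(\eta^2)$. Now $\theta(U-u)=v-V$ and $\theta u\to C(B-B_c)>0$. Therefore
\begin{equation}\label{e:U}
\E|U-u|/u=O(\eta).
\end{equation}

Next we show that, given $T$, the law of $X_{11}$ is close to $\Geom(U)$. Let $R$ be the part of $X$ outside the top left block; it determines $T$. Form $X'$ by keeping $R$ and refilling the top left block uniformly among all fillings with sum $T$. The margins of $X'$ lie in $\A$ and can differ from $\br$ only in the first $m$ coordinates. By Lemma~\ref{l:balance}, $X'$ takes at most $(ma+1)^{2m}|\M|$ values, so $H(X')\le H(X)+O(m\log n)$. By~\eqref{e:stirling} and subadditivity,
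\[
H(X')=H(R)+m^2\,\E f(U)+O(\log n),\qquad H(X)\le H(R)+m^2H(X_{11}\,|\,T).
\]
Hence $\E f(U)-H(X_{11}\,|\,T)\le O(\eta^2)$. The conditional law $P_T$ of $X_{11}$ has mean $U$, so by~\eqref{e:D} this difference equals $\E\, D(P_T\,\|\,\Geom(U))$; the event $T=0$ contributes zero to both. By the inequalities of Pinsker and Jensen, Proposition~\ref{p:geom}(b) and~\eqref{e:U},
\[
\dtv\bigl(X_{11},\Geom(u)\bigr)\le\E\,\dtv\bigl(P_T,\Geom(U)\bigr)+4\,\E|U-u|/u=O(\eta).
\]
Finally, $u/u_*=1+O(\theta+1/m)$ by Lemma~\ref{l:typical}, so Proposition~\ref{p:geom}(b) lets us replace $u$ by~$u_*$.
\end{proof}

\section{Final remarks and open problems}

\subsection{General margins}
The proof of Lemma~\ref{l:count} depends on the margins taking few distinct values. It does not replace the bounds of~\cite{B09,BLP} for arbitrary margins.

\subsection{Remaining cases}
We have not determined the law of $X_{11}$ for $B=B_c$, for $B<B_c$ with $\delta\le1/2$, or in Barvinok's original setting $\delta=0$. Nor have we treated the further results of~\cite{DLP} on partial row sums and on pairs of entries. In the proof of Theorem~\ref{t:thin}, the exponential limit comes from spreading the mass $T$ over a growing number of cells. For $\delta=0$ there is only one such cell, so our result does not contradict the Gaussian limit conjectured in~\cite{DLP} for that case.

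\end{document}
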